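\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath, dsfont}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand*{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand*{\1}{\mathds{1}}

\begin{document}
\title{A condensation transition in multiple-entry random friend graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study growing graphs in which each new vertex attaches to $m$ random neighbors of uniformly chosen targets. For $m=1$ this is the random friend tree, which is known to condense: almost all vertices are leaves, and hubs of linear degree appear. Krapivsky and Redner proposed two rules for $m\ge2$, one with a common target and one with $m$ independent targets. We prove that a common target produces condensation for every $m$, whereas independent targets produce a phase transition. Two independent targets give condensation. With four or more, a positive proportion of the vertices gain neighbors, and the maximum degree is polynomially smaller than the size of the graph. The case of three independent targets is left undecided, but in every case we show that the hubs capture either all of the edges or none of them, asymptotically.
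\end{abstract}

\maketitle

\section{Introduction}

A network can reinforce its popular vertices without anyone knowing the degrees. It is enough that each newcomer picks a stranger at random and links to a friend of that stranger. This mechanism, called \emph{redirection}, was proposed as a local substitute for preferential attachment \cite{SK04}.

When each newcomer makes one link, redirection turns out to be much stronger than preferential attachment. The resulting tree \emph{condenses}: the proportion of leaves tends to one \cite{CJ13}, and some vertices have degree proportional to the size of the tree \cite{ABDDKL24}. Krapivsky and Redner \cite{KR17} proposed two ways of letting each newcomer make $m$ links, and explored them by non-rigorous methods. To our knowledge, it has not been decided for either rule, and for any $m\ge2$, whether condensation persists.

In this paper we answer this question in all cases but one, and find that the two rules behave differently. Our starting point is the analysis of multiple-entry reinforcement by Alves, Ribeiro and Valesin \cite{ARV19}. We define the model in Section~\ref{sec:model}, and explain the connection in Section~\ref{sec:discussion}.

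\subsection{Definition of the Model}\label{sec:model}

Fix an integer $m\ge2$, and let $G_{t_0}$ be any finite loopless multigraph on $\{1,\dots,t_0\}$ with minimum degree at least $m$. For $t\ge t_0$, the graph $G_{t+1}$ is obtained from $G_t$ by adding the vertex $t+1$ and joining it to $m$ \emph{parents} $W_1,\dots,W_m$. They are chosen by one of the following rules.
\begin{itemize}
\item \textbf{Common target.} Choose one vertex of $G_t$ uniformly, and let $W_1,\dots,W_m$ be a uniform sample without replacement from its neighbors. For this rule we take $G_{t_0}$ simple, so that every $G_t$ is simple.
\item \textbf{Independent targets.} Independently for $i=1,\dots,m$, choose a vertex of $G_t$ uniformly, follow a uniformly chosen edge incident to it, and let $W_i$ be the vertex reached. Repeated parents give parallel edges.
\end{itemize}
These are rules (a) and (b) of \cite{KR17}, respectively.

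Let $d_t^{(v)}$ be the degree of $v$ in $G_t$. By analogy with the tree, a vertex of degree $m$ is called a \emph{leaf}. The other vertices form the \emph{core}, whose cardinality is denoted by $K_t$.

\subsection{Main results}

Our first result says that vertices of linear degree exist exactly on the event
$$\mathcal C:=\Big\{\sum_{t\ge t_0}\frac{K_t}{t^2}<\infty\Big\}.$$

\begin{theorem}[All or nothing]\label{thm:dichotomy}
Consider either rule and any $m\ge2$. For each $v$, $d_t^{(v)}/t$ converges almost surely to a random variable $\xi^{(v)}$. Call $v$ a hub if $\xi^{(v)}>0$. The following hold almost surely.
\begin{enumerate}
\item On $\mathcal C$, we have $\sum_v\xi^{(v)}=m$. Moreover, every vertex is a hub or has bounded degree, every edge is incident to a hub, and there are infinitely many hubs.
\item Outside $\mathcal C$, there are no hubs.
\end{enumerate}
\end{theorem}

Since $G_t$ has $mt+O(1)$ edges, in the first case the hubs account for all but a vanishing proportion of them. The next two theorems determine which case occurs.

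\begin{theorem}[Condensation]\label{thm:cond}
Consider a common target with $m\ge2$, or independent targets with $m=2$. There exists $\varepsilon=\varepsilon(m)>0$ such that, almost surely,
$$t^{\varepsilon}\le K_t\le t^{1-\varepsilon}\qquad\text{for all large }t.$$
In particular, $\P(\mathcal C)=1$.
\end{theorem}

\begin{theorem}[Absence of condensation]\label{thm:nocond}
Consider independent targets with $m\ge4$. There exists $\varepsilon=\varepsilon(m)>0$ such that, almost surely,
$$\liminf_{t\to\infty}\frac{K_t}{t}\ge\varepsilon\qquad\text{and}\qquad \sup_{t\ge t_0}\frac1t\sum_{v\le t}\big(d_t^{(v)}\big)^{1+\varepsilon}<\infty .$$
In particular, $\P(\mathcal C)=0$ and $\max_v d_t^{(v)}=O(t^{1/(1+\varepsilon)})$ almost surely.
\end{theorem}

The initial graph is arbitrary. Thus, with four independent targets, even a process started from a huge complete bipartite graph $K_{4,n}$ eventually loses its hubs.

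\subsection{Discussion of the results and related work}\label{sec:discussion}

\subsubsection*{\textbf{Random friend trees}}
The closest rigorous work concerns $m=1$. Cannings and Jordan \cite{CJ13} proved that $K_t=o(t)$. Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi \cite{ABDDKL24} proved that $K_t$ lies between $t^{0.1}$ and $t^{0.9}$, that the normalized degrees converge, and that every edge is incident to a hub. Their construction of hubs uses the fact that a leaf can only be reached through its unique neighbor. For $m\ge2$ a leaf has other neighbors, and the graph is no longer a tree.

Simulations of the tree indicate that $K_t$ grows like $t^\mu$ with $\mu\approx0.566$, and that core degrees follow a power law with exponent $1+\mu<2$ \cite{KR17}. See \cite{HKRZ26} for recent solvable variants. Theorem~\ref{thm:nocond} shows that no such description with $\mu<1$ can hold for four or more independent targets.

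\subsubsection*{\textbf{Multiple-entry reinforcement}}
In \cite{ARV19}, several items join a random partition at each step. A block of size $d$ has expected increment $\beta_t d/t$, for a deterministic sequence $(\beta_t)$. Dividing by $\prod_{n<t}(1+\beta_n/n)$ gives a martingale, whose limit is shown to be positive by a Laplace transform argument that goes back to Sidorova \cite{S18}. Blocks have linear size when $\sum_t(1-\beta_t)/t<\infty$, and polynomially smaller size when $\beta_t$ has a limit below one.

We borrow this scheme. The degrees in our model do not satisfy a closed recursion. However, suitably weighted degrees satisfy the above recursion as an inequality, with a \emph{random} $\beta_t$. The defect $1-\beta_t$ is proportional to $R_t/t$, where
\begin{equation}\label{eq:R}
R_t:=\sum_{uv\in E(G_t)}\frac{m^2}{d_t^{(u)}d_t^{(v)}}
\end{equation}
is a multiple of a generalized Randi\'c index \cite{BE98}. This leads to Theorem~\ref{thm:dichotomy}. The other two theorems rest on new inequalities for the growth of sums of this kind, and for the growth of classes of identical leaves.

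\subsubsection*{\textbf{Why the two rules differ}}
The following heuristic may help the reader. With a common target, choosing a leaf produces an exact copy of it, and a large family of copies is hard to damage. With independent targets, a new neighbor of a hub may also have a parent of small degree, which soon sends it further neighbors. For large $m$, an edge between two vertices of degree close to $m$ creates similar edges at both of its ends. While such edges are rare, their number therefore grows almost like $t^2$, so they cannot stay rare.

\subsubsection*{\textbf{What remains open}}
We do not determine $\P(\mathcal C)$ for three independent targets. Remark~\ref{rem:three} explains why this case is borderline for our method. We also make no attempt to find the best exponents in Theorems~\ref{thm:cond} and~\ref{thm:nocond}.

\subsection{Organization of the paper}
In Section~\ref{sec:energy} we introduce a family of sums over edges and compute their drift. Section~\ref{sec:conv} contains the martingale arguments for Theorem~\ref{thm:dichotomy}. Theorem~\ref{thm:cond} is proved in Section~\ref{sec:cond}, independently of Section~\ref{sec:conv}, and Theorem~\ref{thm:nocond} in Section~\ref{sec:nocond}. The Appendix records the martingale strong law that we use.

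\subsection{Notation and conventions}
We write $\Delta x_t:=x_{t+1}-x_t$. The symbols $\P_t$ and $\E_t$ denote conditioning on all choices made in the construction of $G_t$. Sums over $u\sim v$, over parents and over children are taken with the multiplicity of the edges. An edge joining $v$ to a vertex of which it is a parent is a \emph{child edge} of $v$. Sums and products over time start at $t_0$ unless otherwise indicated.

When $t$ is clear from the context, we write
$$d_v:=d_t^{(v)},\qquad j_v:=d_v-m,\qquad a_v:=\frac m{d_v},\qquad r_v:=\sum_{u\sim v}a_u\le d_v .$$
Under either rule, each $W_i$ has conditional law $\pi_t(v):=r_v/(mt)$. Therefore
\begin{equation}\label{eq:basic}
\E_t[\Delta d_t^{(v)}]=\frac{r_v}{t},\qquad \E_t\Big[\sum_{i=1}^m a_{W_i}\Big]=\frac1t\sum_v a_vr_v=\frac{2R_t}{t}.
\end{equation}

We assume throughout that \emph{no two leaves are adjacent}. This loses no generality. A new edge always has an endpoint in the core, and a leaf adjacent to a leaf is chosen as a parent with conditional probability at least $1/(mt)$. Hence the assumption holds from an almost surely finite stopping time on, and we may restart the process there. Since $a_vr_v\le m$ for every $v$, the assumption gives
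\begin{equation}\label{eq:RK}
R_t\le mK_t\le mt .
\end{equation}

\section{Edge energies}\label{sec:energy}

This section introduces the sums over edges that drive all our proofs.

\begin{definition}
Given $b\in[1,m]$, let
$$h_v:=\frac{b}{b+j_v},\qquad \omega_v:=\frac{b}{(b+j_v)(b+j_v+1)},\qquad s_v:=\sum_{u\sim v}h_u,\qquad F_t:=\sum_{uv\in E(G_t)}h_uh_v .$$
\end{definition}

We have $a_v/m\le h_v\le a_v$, so that
\begin{equation}\label{eq:FR}
m^{-2}R_t\le F_t\le R_t ,
\end{equation}
and $F_t=R_t$ when $b=m$.

To compute $\Delta F_t$, add the $m$ new edges one at a time, giving the new vertex the weight $h=1$ throughout. Adding an edge at $v$ lowers $h_v$ by $\omega_v$ and creates an edge of weight $\omega_v(b+j_v)$. It thus changes the energy by
\begin{equation}\label{eq:partial}
\partial_v:=\omega_v\,(b+j_v-s_v),
\end{equation}
evaluated just before that edge is added. As $|\partial_v|\le\omega_vd_v\le ma_v$, we obtain from \eqref{eq:basic} that
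\begin{equation}\label{eq:var}
|\Delta F_t|\le m^2,\qquad \E_t[(\Delta F_t)^2]\le 2m^3R_t/t .
\end{equation}

The case $b=m$ is special, because the energy is then monotone.

\begin{lemma}\label{lem:R}
Let $I_t:=\sum_{n<t}R_n/n$ and $\gamma:=\frac1{2(m+1)^2}$. Under either rule there is an almost surely finite $T>t_0$ such that
$$\gamma I_t\le R_t\le 3I_t\qquad\text{and}\qquad I_n\le (n/t)^\gamma I_t\qquad\text{whenever }T\le n\le t.$$
In particular, $\liminf_t R_t/t^\gamma>0$ almost surely.
\end{lemma}

\begin{proof}
Take $b=m$. Then $\partial_v=a_v(d_v-s_v)/(d_v+1)\in[0,a_v]$ at each of the $m$ stages. Hence $0\le\Delta R_t\le m$ and $\E_t[\Delta R_t]\le2R_t/t$.

For a lower bound, keep only the first stage, at which $s_v=r_v$. The Cauchy--Schwarz inequality gives $r_v(d_v-r_v)\ge d_v\sum_{u\sim v}a_u(1-a_u)$, so
$$\E_t[\Delta R_t]\ge\frac1{mt}\sum_v\frac{a_vr_v(d_v-r_v)}{d_v+1}\ge\frac1{(m+1)t}\sum_{uv\in E(G_t)}a_ua_v(2-a_u-a_v)\ge\frac{2\gamma R_t}{t}.$$
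In the last step we used that every edge has an endpoint $u$ with $a_u\le m/(m+1)$.

Since $R_n\ge R_{t_0}>0$, we have $I_t\to\infty$. Corollary~\ref{cor:levy} in the Appendix now gives $\gamma I_t\le R_t\le3I_t$ for large $t$. For such $t$ we have $I_{t+1}\ge(1+\gamma/t)I_t\ge(1+1/t)^\gamma I_t$, which proves the remaining claims.
\end{proof}

With independent targets, the $m$ stages barely interact.

\begin{lemma}\label{lem:drift}
Consider independent targets. Let $g$ be a function on $\{0,1,\dots\}$ with $g(0)=0$ and $g(j+1)-g(j)=O((j+1)^{-2})$, and let $H_t:=F_t+\sum_vg(j_v)$. Then
$$t\,\E_t[\Delta H_t]=\sum_v r_v\big[\omega_v(b+j_v-s_v)+g(j_v+1)-g(j_v)\big]+O(1),$$
where the implied constant depends only on $m$ and $g$.
\end{lemma}

\begin{proof}
Adding an edge at $v$ changes $H$ by $\partial'_v:=\partial_v+g(j_v+1)-g(j_v)$. Consider the effect on these numbers of adding an edge at $w$. The number $\partial'_w$ changes by $O(d_w^{-2})$. For $v\ne w$, the number $\partial'_v$ changes by $\omega_v\omega_w=O(d_v^{-2}d_w^{-2})$ for each edge between $v$ and $w$.

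As $\pi_t(v)\le d_v/t$, it follows that $\sum_v\pi_t(v)\partial'_v$ changes by $O(1/t)$ at each stage. Since $W_i$ has law $\pi_t$ given $W_1,\dots,W_{i-1}$, this sum is the expected increment of the next stage. Adding up the $m$ stages gives the result.
\end{proof}

\section{Convergence and positivity of the limit}\label{sec:conv}

By \eqref{eq:basic} and $r_v\le d_v$, the process $d_t^{(v)}/t$ is a non-negative supermartingale, so $\xi^{(v)}$ exists. The rest of Theorem~\ref{thm:dichotomy} will follow from three propositions.

\begin{proposition}[Total mass]\label{prop:mass}
Under either rule, $\sum_v\xi^{(v)}=m$ almost surely on $\mathcal C$.
\end{proposition}

\begin{proposition}[Weighted degrees]\label{prop:weighted}
Consider independent targets, and let
$$\delta:=\frac1{(m+1)(2m+1)},\qquad \beta_t:=1-\frac{\delta R_t}{mt}.$$
There are adapted processes $(Y_t^{(v)})_{t\ge v\vee t_0}$ with $\max\{1,\frac23d_t^{(v)}\}\le Y_t^{(v)}\le d_t^{(v)}$ such that
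$$\E_t[\Delta Y_t^{(v)}]\le\frac{\beta_t}{t}\,Y_t^{(v)}\qquad\text{and}\qquad\sum_{v\le t}|\Delta Y_t^{(v)}|\le2m^2 .$$
\end{proposition}

\begin{proposition}[Positivity]\label{prop:pos}
Under either rule, almost surely on $\mathcal C$, every vertex of unbounded degree is a hub.
\end{proposition}

We first deduce the theorem, and then prove the propositions.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first two assertions of (1) are Propositions~\ref{prop:mass} and~\ref{prop:pos}. If $u\sim v$ and $u$ has bounded degree, then $\sum_t\pi_t(v)=\infty$. By Corollary~\ref{cor:levy}, $v$ then has unbounded degree. So on $\mathcal C$ every edge is incident to a hub. Consequently $R_t$ is at most $m$ times the number of hubs, and this number is infinite by Lemma~\ref{lem:R}.

For a common target, (2) is vacuous by Theorem~\ref{thm:cond}. Consider independent targets, and let $\phi_t:=\prod_{n<t}(1+\beta_n/n)$. By Proposition~\ref{prop:weighted}, $Y_t^{(v)}/\phi_t$ is a non-negative supermartingale, so $d_t^{(v)}=O(\phi_t)$ almost surely. If $\sum_tR_t/t^2=\infty$, then $\phi_t=o(t)$ and there are no hubs.

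It remains to show that $\mathcal C$ occurs almost surely on $\{\sum_tR_t/t^2<\infty\}$. Since $\Delta K_t\le\sum_ia_{W_i}$, we have $\E_t[\Delta K_t]\le2R_t/t$. On the event in question, Corollary~\ref{cor:levy} thus gives $\sum_t\Delta K_t/t<\infty$. Summation by parts yields $\sum_tK_t/t^2<\infty$.
\end{proof}

\subsection{Total mass: Proof of Proposition~\ref{prop:mass}}

\begin{proof}
Fix $N>t_0$. For $t\ge N$, let $D_t$ be the total number of child edges of the vertices $1,\dots,N$. Then $D_N=m(N-t_0)$, $D_t\le mt$, and $D_t/t\to\sum_{v\le N}\xi^{(v)}$. In particular, $\sum_v\xi^{(v)}\le m$.

At most $mK_t$ of these edges lead to a child in the core, so $\E_t[\Delta D_t]\ge(D_t-mK_t)/t$ by \eqref{eq:basic}. Since $\Delta(D_t/t)=(\Delta D_t-D_t/t)/(t+1)$, we get
$$\sum_{v\le N}\xi^{(v)}\ge m\Big(1-\frac{t_0}N\Big)-m\sum_{t\ge N}\frac{K_t}{t^2}+M^{(N)},\qquad M^{(N)}:=\sum_{t\ge N}\frac{\Delta D_t-\E_t[\Delta D_t]}{t+1}.$$
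We have $\E[(M^{(N)})^2]\le m^2/N$, so $M^{(N)}\to0$ almost surely along the perfect squares. Letting $N\to\infty$ along them completes the proof.
\end{proof}

\subsection{Weighted degrees: Proof of Proposition~\ref{prop:weighted}}

The idea is to discount, from the moment of its birth, a leaf that is likely to enter the core.

\begin{proof}
Let $e$ be the edge joining a vertex $u>t_0$ to its $i$-th parent. Let $p(e)$ be the $(i+1)$-th parent of $u$, with indices taken modulo $m$. Give $e$ the weight
$$z_e:=\begin{cases}1-\delta a_{p(e)}&\text{if $u$ is a leaf,}\\ m/(m+1)&\text{otherwise.}\end{cases}$$
Let $Y_t^{(v)}$ be the degree of $v$ at time $v\vee t_0$, plus the sum of $z_e$ over the child edges of $v$ in $G_t$. The stated bounds on $Y_t^{(v)}$ are clear. Write $\mathcal E_v$ for the set of child edges of $v$ that lead to leaves. Then
\begin{equation}\label{eq:rY}
r_v-\delta\sum_{e\in\mathcal E_v}a_{p(e)}\le Y_t^{(v)} .
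\end{equation}

A degree at most doubles in one step, so the $i$-th new edge has weight at most $1-\delta a_{W_{i+1}}/2$. This bound is independent of $W_i$, and has mean $\beta_t$ by \eqref{eq:basic}. New edges therefore contribute at most $\beta_tr_v/t$ to $\E_t[\Delta Y_t^{(v)}]$.

Now let $e\in\mathcal E_v$ lead to the leaf $u$, and write $p=p(e)$. If $u$ is not chosen as a parent, then $z_e$ increases by at most $\delta a_p\Delta d_t^{(p)}/d_p$, which has mean at most $\delta a_p/t$. If $u$ is chosen, then $z_e$ drops by at least $\frac1{m+1}-\delta=2m\delta$. This has probability at least $\pi_t(u)\ge a_p/(mt)$. Hence $\E_t[\Delta z_e]\le-\delta a_p/t$. Using $0<\beta_t\le1$ and \eqref{eq:rY}, we conclude that
$$t\,\E_t[\Delta Y_t^{(v)}]\le\beta_tr_v-\delta\sum_{e\in\mathcal E_v}a_{p(e)}\le\beta_tY_t^{(v)} .$$

Finally, consider $\sum_v|\Delta Y_t^{(v)}|$. New edges contribute at most $m$, and leaves entering the core at most $m^2$. For each $p$ there are at most $d_p$ edges with $p(e)=p$, so the remaining changes contribute at most $\sum_p\Delta d_t^{(p)}=m$. The total is at most $2m^2$.
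\end{proof}

\subsection{Positivity: Proof of Proposition~\ref{prop:pos}}

We need a version of the Laplace transform argument of \cite{ARV19,S18} that allows for losses and for a random $\beta_t$.

\begin{lemma}\label{lem:laplace}
Let $B\ge1$, and let $Y_t\ge0$ and $\beta_t\le1$, for $t\ge N$, be adapted. Suppose that $\Delta Y_t\ge X_t$, where
$$|X_t|\le B,\qquad \E_t[X_t]\ge\frac{\beta_tY_t-B}{t},\qquad \E_t[|X_t|]\le\frac{B(Y_t+1)}t .$$
Let $\phi_t:=\prod_{n=N}^{t-1}(1+\beta_n/n)$ and $c:=1/(12B^2)$. Then
$$\P_N\big(\beta_t\ge\tfrac12\text{ for all }t\ge N,\text{ and }Y_t/\phi_t\to0\big)\le e^{3-cY_N}.$$
\end{lemma}

\begin{proof}
Stop all processes at the first $t\ge N$ with $\beta_t<1/2$. Up to that time $\phi_t\ge(t/N)^{1/2}$, so
$$\sigma_t:=\sum_{n=N}^{t-1}\frac1{n\phi_n}\le3,\qquad\theta_t:=c\,(1+\sigma_t/3)\in[c,2c].$$
For $0<\lambda\le1/B$, the inequality $e^{-x}\le1-x+x^2$, valid for $|x|\le1$, gives
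$$\E_t[e^{-\lambda Y_{t+1}}]\le\exp\Big\{-\lambda\Big(1+\frac{\beta_t}t\Big)Y_t+\frac{\lambda^2B^2}{t}Y_t+\frac{2\lambda B}t\Big\}.$$
Take $\lambda=\theta_{t+1}/\phi_{t+1}\le2c/\phi_t$, which is known at time $t$. Then
$$\lambda\Big(1+\frac{\beta_t}t\Big)=\frac{\theta_{t+1}}{\phi_t},\qquad\frac{\lambda^2B^2}t\le\frac{\Delta\theta_t}{\phi_t},\qquad\frac{2\lambda B}t\le\Delta\sigma_t .$$
It follows that the stopped process $\exp\{-\theta_tY_t/\phi_t-\sigma_t\}$ is a supermartingale. It starts at $e^{-cY_N}$, and its limit is at least $e^{-3}$ on the event in the statement. Fatou's lemma concludes the proof.
\end{proof}

\begin{definition}\label{def:class}
Under the common target rule, the \emph{class} of a set $S$ of $m$ vertices consists of the leaves whose set of neighbors is $S$. Its cardinality at time $t$ is denoted by $L_t^{(S)}$.
\end{definition}

A class gains a member whenever the target belongs to it. It can lose members only when the target belongs to $S$, and it then loses at most $m$. Classes thus play the role that the leaves of a given vertex play in \cite{ABDDKL24}.

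\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Fix $v$. Let $\Lambda_t:=\max_{S\ni v}L_t^{(S)}$ for a common target. For independent targets let $\Lambda_t:=|\mathcal E_v|$, the number of child edges of $v$ that lead to leaves. We first show that
\begin{equation}\label{eq:Lambda}
\sup_t\Lambda_t<\infty\qquad\text{almost surely on }\mathcal C\cap\{\xi^{(v)}=0\}.
\end{equation}

For a common target, let $V$ be the target chosen in $G_t$, and let $v\in S\subset\{1,\dots,N\}$. Lemma~\ref{lem:laplace} applies to $Y_t=L_t^{(S)}$ with $\beta_t=1$, $B=m^2$ and
$$X_t=\1\{V\text{ is in the class of }S\}-m\1\{V\in S\}.$$
Since $L_t^{(S)}\le d_t^{(v)}$, we get $\P_N(\xi^{(v)}=0)\le e^{3-c\Lambda_N}$. By L\'evy's zero--one law, the left-hand side tends to one almost surely on $\{\xi^{(v)}=0\}$. This gives \eqref{eq:Lambda}.

For independent targets, give an edge $e\in\mathcal E_v$ leading to the leaf $u$ the weight $\zeta_e:=1/(1+r_u-a_v)$. This weight lies in $[1/m,1]$, and does not decrease while $u$ remains a leaf. Let $Y_t:=\sum_{e\in\mathcal E_v}\zeta_e$, so that $\Lambda_t/m\le Y_t\le\Lambda_t$. We have $\Delta Y_t\ge X_t^+-X_t^-$, where
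\begin{align*}
X_t^+&:=\sum_{i=1}^m\frac{\1\{\text{the $i$-th choice reaches $v$ along an edge of }\mathcal E_v\}}{1+\sum_{i'\ne i}a_{W_{i'}}},\\
X_t^-&:=\sum_{e\in\mathcal E_v}\zeta_e\,\1\{\text{the leaf of $e$ is chosen as a parent}\}.
\end{align*}
Independence and \eqref{eq:basic} bound the mean of $X_t^+$. For $X_t^-$ we use $\zeta_er_u=1-\zeta_e+\zeta_ea_v$ and $a_v\Lambda_t\le m$. The result is
$$\Lambda_t\Big(1-\frac{2R_t}t\Big)\le t\,\E_t[X_t^+]\le\Lambda_t,\qquad t\,\E_t[X_t^-]\le\Lambda_t-Y_t+m .$$
So Lemma~\ref{lem:laplace} applies with $B=m^2$ and $\beta_t=1-2mR_t/t$.

On $\mathcal C$ we have $K_t/t\le\sum_{n\ge t}K_n/n^2\to0$. By \eqref{eq:RK}, it follows that $\beta_t\to1$ and $\sum_t(1-\beta_t)/t<\infty$. Hence the events
$$\mathcal B_n:=\mathcal C\cap\{\xi^{(v)}=0\}\cap\{\beta_t\ge\tfrac12\text{ for all }t\ge n\},\qquad n\ge v\vee t_0,$$
increase to $\mathcal C\cap\{\xi^{(v)}=0\}$. For $N\ge n$, the product $\phi_t$ in the lemma is of order $t$ on $\mathcal B_n$, so $\P_N(\mathcal B_n)\le e^{3-c\Lambda_N/m}$. L\'evy's zero--one law again gives \eqref{eq:Lambda}.

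It remains to show that $\Lambda_t$ is unbounded whenever the degree of $v$ is. Fix $k\ge1$. Under either rule, if $1\le\Lambda_t\le k$ and $t\ge2mk$, then
$$\P_t(\Delta\Lambda_t>0)\ge\frac1{2mt},\qquad\P_t(\Delta\Lambda_t<0)\le\frac{mk}t .$$
For a common target, this follows by considering a class that attains the maximum. For independent targets, we have $\pi_t(v)\ge1/(mt)$ and $\pi_t(u)\le1/t$ for each leaf $u$. Moreover, $\Lambda_t$ increases if $W_1=v$ and no leaf child of $v$ is chosen.

Thus $\P_N(\sup_t\Lambda_t>k)\ge(1+2m^2k)^{-k}$ whenever $N\ge2mk$ and $\Lambda_N\ge1$. If $v$ has unbounded degree, then $\Lambda_N\ge1$ infinitely often. L\'evy's zero--one law then gives $\sup_t\Lambda_t>k$ almost surely, for every $k$.
\end{proof}

\section{Condensation}\label{sec:cond}

In this section we bound the core by a quantity that is reinforced with a parameter $\beta<1$.

\begin{proposition}\label{prop:super}
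In both settings of Theorem~\ref{thm:cond}, there exist $\beta=\beta(m)\in(0,1)$, a constant $C\ge0$ and a function $H_t$ of $G_t$ such that
$$H_t\ge K_t/2\qquad\text{and}\qquad\E_t[\Delta H_t]\le(\beta H_t+C)/t .$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
The process $(H_t+C/\beta)/\prod_{n<t}(1+\beta/n)$ is a non-negative supermartingale. Hence $K_t=O(t^\beta)$ almost surely. By \eqref{eq:RK} and Lemma~\ref{lem:R}, we also have $\liminf_tK_t/t^\gamma>0$. Any positive $\varepsilon<\min\{\gamma,1-\beta\}$ will do.
\end{proof}

\subsection{A common target}

Here we use a convex function of the class sizes of Definition~\ref{def:class}.

\begin{proof}[Proof of Proposition~\ref{prop:super}, common target]
Let $L_*:=2m^2+1$, and define
$$\eta_i:=\min\{1,(m+2)^{i-L_*}\},\qquad f(L):=\sum_{i=0}^{L-1}\eta_i .$$
Every leaf belongs to exactly one class, so
$$H_t:=t-\sum_Sf(L_t^{(S)})=K_t+\sum_S\big(L_t^{(S)}-f(L_t^{(S)})\big)\ge K_t .$$

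In each step, first remove from their classes the leaves that are chosen as parents, and then add the new vertex to its class. If the target is a leaf in a class of size $L$, there are no removals, and $\sum_Sf(L_t^{(S)})$ increases by $\eta_L$. If the target is in the core, the addition contributes at least $\eta_0$. Accounting for the removals, we obtain
$$t\,\E_t\Big[\Delta\sum_Sf(L_t^{(S)})\Big]\ge\eta_0K_t+\sum_SA(L_t^{(S)}),\qquad A(L):=L\eta_L-m\big[f(L)-f((L-m)^+)\big].$$

We claim that $A(L)\ge f(L)+\eta_0(L-f(L))$. This is trivial for $L=0$. If $1\le L\le L_*$, then $L\eta_L=(m+2)L\eta_{L-1}\ge(m+2)f(L)$, so $A(L)\ge2f(L)\ge f(L)+\eta_0L$. If $L>L_*$, then $L-f(L)\ge L_*-1=2m^2$, so
$$A(L)\ge L-m^2\ge f(L)+\tfrac12(L-f(L)).$$
This proves the claim, and it follows that $t\,\E_t[\Delta H_t]\le(1-\eta_0)H_t$.
\end{proof}

\subsection{Two independent targets}

We now use the energy with $b=1$, corrected by a sum over the core.

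\begin{proof}[Proof of Proposition~\ref{prop:super}, independent targets]
With $m=2$ and $b=1$ we have
$$d_v=j_v+2,\qquad a_v=\frac2{j_v+2},\qquad h_v=\frac1{j_v+1},\qquad\omega_v=\frac1{(j_v+1)(j_v+2)} .$$
Let $g(j):=\frac j{j+1}+\frac1{64}\1\{j\ge2\}$ and $H_t:=F_t+\sum_vg(j_v)$. By \eqref{eq:RK} and \eqref{eq:FR}, $K_t/2\le H_t\le4K_t$. Since $F_t=\frac12\sum_vh_vs_v$, Lemma~\ref{lem:drift} gives
\begin{equation}\label{eq:two}
t\,\E_t[\Delta H_t]-H_t=\sum_vT_v+\frac1{64}\sum_v\big(r_v\1\{j_v=1\}-\1\{j_v\ge2\}\big)+O(1),
\end{equation}
where
$$T_v:=r_v\omega_v(d_v-s_v)-\frac12h_vs_v-\frac{j_v}{j_v+1}.$$

We pass the terms of the leaves to their neighbors. If $u$ is a leaf, then
$$T_u=r_u-\frac12r_us_u-\frac12s_u\le\sum_{v\sim u}\Big(a_v-\frac12a_vh_v-\frac12h_v\Big)=\sum_{v\sim u}\frac32j_v\omega_v .$$
For a core vertex $v$, let $\ell_v$ be the number of edges joining it to leaves, and let $U_v:=T_v+\frac32j_v\omega_v\ell_v$. Then $\sum_vT_v$ is at most the sum of $U_v$ over the core.

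Fix a core vertex and drop it from the notation. Every neighbor $u$ satisfies $h_u\ge a_u/2$, and leaves satisfy $h_u=a_u=1$. Hence $s\ge(r+\ell)/2$ and $0\le\ell\le r$. Therefore
$$\frac U\omega=dr-\Big(r+\frac d2\Big)s+\frac32j\ell-jd\le dr-\frac12\Big(r+\frac d2\Big)(r+\ell)+\frac32j\ell-jd .$$
The right-hand side is affine in $\ell$. At $\ell=0$ and at $\ell=r$ it equals, respectively,
$$\frac34dr-\frac{r^2}2-jd\le d\Big(\frac{9d}{32}-j\Big)\qquad\text{and}\qquad(2j+1)r-r^2-j(j+2)\le\frac14-j .$$
Both bounds are negative for $j\ge1$, so $U<0$. For $j=1$ they give $U\le-\frac16\cdot\frac{15}{32}=-\frac5{64}$, and in that case $r\le3$.

Each core vertex thus contributes at most $-1/64$ to \eqref{eq:two}. We conclude that
$$t\,\E_t[\Delta H_t]\le H_t-\frac{K_t}{64}+O(1)\le\frac{255}{256}H_t+O(1).\qedhere$$
\end{proof}

\section{Absence of condensation}\label{sec:nocond}

Throughout this section we consider independent targets with $m\ge4$. Our main goal is the following.

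\begin{proposition}\label{prop:linear}
There exists $\rho=\rho(m)>0$ such that, almost surely, $R_t\ge\rho t$ for all large $t$.
\end{proposition}

Let us first see how it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:nocond}]
The bound on $K_t$ follows from \eqref{eq:RK}. In Proposition~\ref{prop:weighted}, we have $\beta_t\le\beta:=1-\delta\rho/m$ for large $t$. Choose $\nu\in(1,3/2)$ with $\eta:=1-\nu\beta>0$, and let $S_t:=\sum_{v\le t}(Y_t^{(v)})^\nu$. It suffices to show that $U_t:=S_t/t$ is almost surely bounded.

If $y\ge1$ and $y+x\ge1$, then $(y+x)^\nu\le y^\nu+\nu y^{\nu-1}x+x^2$. Hence, for a deterministic constant $C$,
$$\E_t[\Delta S_t]\le\nu\beta_tU_t+C\qquad\text{and}\qquad|\Delta S_t|\le Ct^{\nu-1}.$$
Since $\nu<3/2$, the martingale $M_t:=\sum_{n<t}(\Delta S_n-\E_n[\Delta S_n])/(n+1)$ is bounded in $L_2$, and so converges almost surely. For all $t$ from some finite random time $T'$ on,
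$$\Delta U_t=\frac{\Delta S_t-U_t}{t+1}\le\frac{C-\eta U_t}{t+1}+\Delta M_t .$$
Sum this from the last $n\in[T',t]$ with $U_n\le C/\eta$, or from $T'$ if there is none. We get $U_t\le\max\{U_{T'},C/\eta\}+C+2\sup_n|M_n|$, as required.
\end{proof}

\subsection{A lower bound for the drift}

From now on we take $b=11/4$. We will show that $F_t$ is reinforced with a parameter \emph{larger} than one, up to an error caused by vertices with two parents of small degree.

\begin{definition}
For a vertex $v>t_0$ with parents $p_1,\dots,p_m$, let $q_v:=\sum_{i\ne i'}h_{p_i}h_{p_{i'}}$. Let $Q_t$ be the sum, over $t_0<v\le t$, of the value of $q_v$ computed with the degrees of $G_{v-1}$.
\end{definition}

The weights $h$ do not increase with time, so $\sum_vq_v\le Q_t$ in $G_t$. By independence and \eqref{eq:basic},
\begin{equation}\label{eq:Q}
0\le\Delta Q_t\le m^2,\qquad\E_t[\Delta Q_t]=m(m-1)\Big(\sum_v\pi_t(v)h_v\Big)^2\le4\Big(\frac{R_t}t\Big)^2 .
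\end{equation}

\begin{lemma}\label{lem:key}
There is a constant $C_0$, depending only on $m$ and $t_0$, such that
$$t\,\E_t[\Delta F_t]\ge\Big(1+\frac1{200}\Big)F_t-(m+2)Q_t-C_0 .$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:drift} with $g=0$, it suffices to bound $\sum_vr_v\omega_v(b+j_v-s_v)$ from below. We first distribute this sum over the edges, and then examine one edge at a time.

Fix $v>t_0$. Below, $p$ runs over its $m$ parents and $c$ over its $j=j_v$ children. Let $\alpha:=\sum_pa_p$ and $w:=\sum_ph_p$. Then
\begin{align*}
r_v(b+j-s_v)&=\Big(\alpha+\sum_ca_c\Big)\Big(b-w+\sum_c(1-h_c)\Big)\\
&=\alpha(b-w)+\sum_c\big[\alpha(1-h_c)-wa_c\big]+\Big(\sum_ca_c\Big)\Big(b+\sum_c(1-h_c)\Big).
\end{align*}
We bound the three terms separately. Since $a_p\le mh_p$, the first satisfies
$$\alpha(b-w)\ge\sum_pa_p(b-h_p)-mq_v .$$
Every parent is in the core, so $h_p\le\frac{11}{15}<\frac34$. Hence $q_v=\sum_ph_p(w-h_p)\ge w(w-\frac34)$, which implies $w\le\frac34+\frac43q_v$. As $\alpha\ge w\ge wa_c$, each summand of the second term satisfies
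$$\alpha(1-h_c)-wa_c\ge-wa_ch_c\ge-\tfrac34a_ch_c-\tfrac43q_v .$$
Finally, $a_c$ is decreasing in $j_c$ while $1-h_c$ is increasing. By Chebyshev's sum inequality, the third term is at least $\sum_ca_c\big(b+j(1-h_c)\big)$.

Since $\omega_v\le1$ and $j\omega_v\le1$, these bounds give
$$r_v\omega_v(b+j-s_v)\ge\sum_p\omega_va_p(b-h_p)+\sum_c\omega_va_c\Big(b-\frac34h_c+j(1-h_c)\Big)-(m+2)q_v .$$
All terms in the two sums are positive. Each vertex $v\le t_0$ has $|r_v\partial_v|\le m^2$, and its edges contribute at most $m$ to $F_t$. So the initial vertices and their edges can be absorbed into $C_0$. It remains to prove that every edge between a parent $p$ and a child $c$ satisfies
\begin{equation}\label{eq:edge}
\Gamma:=\omega_ca_p(b-x)+\omega_pa_c\Big(b-\frac34y+j_p(1-y)\Big)\ge\Big(1+\frac1{200}\Big)xy,
\end{equation}
where $x:=h_p$ and $y:=h_c$.

Define
$$\tilde a_v:=\frac{b+1}{b+1+j_v}=\frac{(b+1)h_v}{b+h_v}.$$
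Since $b+1=15/4<m$, we have $h_v\le\tilde a_v\le a_v$. Let $\tilde\Gamma\le\Gamma$ be obtained from $\Gamma$ by replacing $a$ with $\tilde a$. Using $\omega_v=\tilde a_vh_v/(b+1)$ and $j_px=b(1-x)$, we find
$$\tilde\Gamma=\frac{\tilde a_p\tilde a_c}{b+1}\Big[y(b-x)+x\Big(b-\frac34y\Big)+b(1-x)(1-y)\Big].$$
The bracket equals $b+(b-\frac74)xy=b+xy$, by our choice of $b$. Therefore
$$\tilde\Gamma=xy\,\frac{(b+1)(b+xy)}{(b+x)(b+y)}=xy\Big(1+\frac{b(1-x)(1-y)}{(b+x)(b+y)}\Big).$$

If $c$ is in the core, then $1-x$ and $1-y$ are both at least $\frac4{15}$. The last fraction is then at least $\frac{11}4(\frac4{15})^4>\frac1{200}$, and \eqref{eq:edge} holds.

If $c$ is a leaf, then $y=1$, $\omega_c=\frac4{15}$ and $\tilde\Gamma=x$. Since $m\ge4$ and $j_p\ge1$,
$$\frac{a_p}{\tilde a_p}\ge\frac{60+16j_p}{60+15j_p}\ge\frac{76}{75}.$$
With $\tilde a_p\ge x$ and $b-x\ge2$, this gives $\Gamma-\tilde\Gamma\ge\frac4{15}\cdot\frac x{75}\cdot2>\frac x{200}$. So \eqref{eq:edge} holds in this case too.
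\end{proof}

\subsection{Linear growth of the energy: Proof of Proposition~\ref{prop:linear}}

By \eqref{eq:Q}, the error in Lemma~\ref{lem:key} is produced at a rate quadratic in $R_t/t$. We now show that it is negligible whenever $R_t/t$ is small.

\begin{proof}
Let $J_t:=\sum_{n<t}F_n/n$. By \eqref{eq:FR}, $m^{-2}I_t\le J_t\le I_t$. All statements below hold almost surely. The constants implied by $O(\cdot)$ may be random, whereas $C_1$ and $C_2$ depend only on $m$. Note that $\log t=o(I_t)$ by Lemma~\ref{lem:R}.

By \eqref{eq:var}, the martingale part of $F_t$ has predictable quadratic variation at most $2m^3I_t$. It is therefore $o(I_t)$, by Theorem~\ref{thm:slln}. Summing the inequality of Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:summed}
F_t\ge\Big(1+\frac1{200}-o(1)\Big)J_t-(m+2)\sum_{k<t}\frac{Q_k}k .
\end{equation}
By \eqref{eq:Q} and Corollary~\ref{cor:levy}, $Q_k\le8\sum_{n<k}(R_n/n)^2+O(1)$. With $T$ as in Lemma~\ref{lem:R}, it follows that
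\begin{equation}\label{eq:error}
\sum_{k<t}\frac{Q_k}k\le8\sum_{T\le n<t}\Big(\frac{R_n}n\Big)^2\log\frac tn+O(\log t).
\end{equation}

For $T\le n<t$, Lemma~\ref{lem:R} and \eqref{eq:RK} provide two bounds:
$$\frac{R_n}n\le\frac{3I_t}n\Big(\frac nt\Big)^\gamma\qquad\text{and}\qquad\frac{R_n}n\le\min\Big\{m,\frac{3I_t}n\Big\}\le3m\Big(\frac{I_t}t\Big)^{\gamma/2}\Big(\frac tn\Big)^{\gamma/2}.$$
Multiplying them, we see that the sum on the right-hand side of \eqref{eq:error} is at most
$$9m\,I_t\Big(\frac{I_t}t\Big)^{\gamma/2}\sum_{n<t}\frac1n\Big(\frac nt\Big)^{\gamma/2}\log\frac tn\le C_1I_t\Big(\frac{I_t}t\Big)^{\gamma/2}.$$
Writing $y_t:=J_t/t$ and returning to \eqref{eq:summed}, we obtain
$$F_t\ge\Big(1+\frac1{200}-C_2\,y_t^{\gamma/2}-o(1)\Big)J_t .$$

Choose $y_*>0$ with $C_2y_*^{\gamma/2}=1/600$, and note that $y_{t+1}=(J_t+F_t/t)/(t+1)$. For all large $t$,
$$y_t\le y_*\qquad\Longrightarrow\qquad y_{t+1}\ge y_t\Big(1+\frac1{600(t+1)}\Big).$$
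The product of these factors diverges, so $y_t$ exceeds $y_*$ at arbitrarily large times. We always have $y_{t+1}\ge y_t/2$, so eventually $y_t$ stays above $y_*/2$. By Lemma~\ref{lem:R}, $R_t\ge\gamma I_t\ge\gamma y_*t/2$ for all large $t$.
\end{proof}

\begin{remark}\label{rem:three}
The following formal computation, which is not used in any proof, shows where the value $m=3$ comes from. Take $b=m-1$, and consider a vertex with $j$ leaf children. Suppose that all other neighbors of this vertex and of its leaves have infinite degree. For this star, the ratio of $\sum_vr_v\partial_v$ to the energy is
$$\frac{m-1}{m+j}+\frac{m+j-2}{m+j}=1+\frac{m-3}{m+j}.$$
For $m=3$ every star is exactly neutral, so deciding that case requires finer information on larger configurations.
\end{remark}

\appendix
\section{Appendix}

\subsection{A strong law for martingales}
We state the form of the strong law that is used above.

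\begin{theorem}[\cite{W91}, Sections 12.13 and 12.14]\label{thm:slln}
Let $(M_t)$ be a square-integrable martingale, and let $\langle M\rangle_t:=\sum_{n<t}\E_n[(\Delta M_n)^2]$. Almost surely, $M_t$ converges on $\{\langle M\rangle_\infty<\infty\}$, and $M_t/\langle M\rangle_t\to0$ on $\{\langle M\rangle_\infty=\infty\}$.
\end{theorem}

\begin{corollary}\label{cor:levy}
Let $(X_t)$ be adapted, with $0\le\Delta X_t\le B$ for a constant $B$, and let $A_t:=\sum_{n<t}\E_n[\Delta X_n]$. Almost surely, $X_t$ is bounded on $\{A_\infty<\infty\}$, and $X_t/A_t\to1$ on $\{A_\infty=\infty\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:slln} to $M_t=X_t-X_{t_0}-A_t$, which satisfies $\langle M\rangle_t\le BA_t$.
\end{proof}

\end{document}
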